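\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mg}[1]{\langle\gamma\rangle_{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Growth rates and locked clusters in PT-symmetric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long-time growth of all solutions of the cubic discrete nonlinear Schr\"odinger (dNLS) equation on a finite network with arbitrary linear gain and loss. The intensity at each site is either $\Oh(t)$ or asymptotic to an exponential. The rate of the exponential is twice the mean gain of a connected cluster of sites with asymptotically equal intensities. For the parity-time-symmetric chain of $2N$ sites with alternating gain and loss $\gamma$, the only possible rates are $2\gamma, 2\gamma/3,\dots,2\gamma/(2N-1)$. We find the sharp threshold in $\gamma$ for each rate and show that all of them occur when the zero equilibrium is neutrally stable. For $N\ge2$ and $\gamma<1$, there are also solutions whose intensity grows like $\sqrt t$. These results extend and partly correct those of Kevrekidis, Pelinovsky and Tyugin, in which $2\gamma$ is the only rate of growth.
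\end{abstract}

\section{Introduction}

Arrays of waveguides in which amplification is balanced by absorption have been widely studied since the observation of parity-time (PT) symmetry in optics \cite{Ruter}; see the review \cite{KYZ}. A basic model of such an array is the PT-dNLS equation
\begin{equation}\label{chain}
i\dot u_n=u_{n+1}+u_{n-1}+i\gamma(-1)^nu_n+|u_n|^2u_n,\qquad 1\le n\le 2N,
\end{equation}
where $\gamma>0$ and $u_0=u_{2N+1}=0$. Even sites have gain and odd sites have loss. The term $-2u_n$ of the discrete Laplacian has been removed by a phase rotation. The zero equilibrium is neutrally stable in the {\it exact PT-phase} $\gamma<2\cos\frac{\pi N}{2N+1}$, which lies within $\gamma<1$ \cite{KPT2}.

The dimer $N=1$ is integrable \cite{Ramezani}. Its unbounded solutions were analyzed in \cite{BJF,KPT,PS}, and those of a dimer with a more general nonlinearity in \cite{PZK}. For longer chains, the stationary states of large amplitude were studied in \cite{KPT2} and classified in \cite{PZK}.

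The closest work on the dynamics of longer chains is that of Kevrekidis, Pelinovsky and Tyugin \cite{KPT}. They prove global existence and the bound $\sum_n|u_n|^2=\Oh(e^{2\gamma t})$ for all $N$. They also argue that the currents $\im(\bar u_nu_{n+1})$ are bounded in the exact PT-phase. From this they conclude that the lossy sites stay bounded, and that the intensity at each gain site either stays bounded or grows like $e^{2\gamma t}$. This is true for the dimer, but we shall see that it fails for every $N\ge2$. To our knowledge, no other description of all unbounded solutions is available for $N\geq 2$.

We obtain such a description for any finite network
\begin{equation}\label{net}
i\dot u_n=\sum_{m\in V}A_{nm}u_m+i\gamma_nu_n+|u_n|^2u_n,\qquad n\in V.
\end{equation}
Here $V$ is a set of $K$ sites, $A$ is a Hermitian matrix, and the $\gamma_n$ are real. No symmetry is assumed. Solutions are global, because the total intensity $P$ satisfies $|\dot P|\le2\max_n|\gamma_n|P$. Distinct sites $n,m$ are {\it adjacent} if $A_{nm}\ne0$. For $B\subset S\subset V$ with $S$ nonempty, put
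$$
\mg{S}:=\frac1{|S|}\sum_{n\in S}\gamma_n,\qquad
\kappa(B,S):=\sum_{n\in B,\ m\in S\setminus B}|A_{nm}|.
$$
A nonempty connected set $\Omega\subset V$ is called {\it admissible} if
\begin{equation}\label{cut}
\Big|\sum_{n\in B}\big(\gamma_n-\mg{\Omega}\big)\Big|\le\kappa(B,\Omega)\qquad\mbox{for all }B\subset\Omega .
\end{equation}
In words, the couplings across each cut of $\Omega$ can carry the current needed to share the gain equally. Our main results are the following, where $a\sim b$ means $a/b\to1$ as $t\to+\infty$.

\begin{itemize}
\item[R1] For every solution of (\ref{net}) there are disjoint admissible sets $\Omega_1,\dots,\Omega_r$, $r\ge0$, with $\mg{\Omega_j}>0$, and constants $c_j>0$, such that
\begin{equation}\label{resolution}
|u_n(t)|^2\sim c_j\exp\big(2\mg{\Omega_j}t\big)\qquad\mbox{for all }n\in\Omega_j ,
\end{equation}
while $|u_n(t)|^2=\Oh(t)$ at all other sites. If no admissible set has zero mean gain, the other sites are bounded. We call $\Omega_1,\dots,\Omega_r$ the {\it clusters} of the solution.

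\item[R2] Conversely, let $\Omega_1,\dots,\Omega_r$ be disjoint, pairwise non-adjacent sets with $\mg{\Omega_j}>0$, each of which induces a tree. Suppose that (\ref{cut}) is strict whenever $B$ is one of the two parts obtained by deleting an edge of such a tree. Then some solution of (\ref{net}) satisfies (\ref{resolution}) with some $c_j>0$ and tends to zero at all other sites.

\item[R3] For the chain (\ref{chain}), every cluster is an interval of $2m+1$ sites with gain at both ends, where $0\le m\le N-1$ and $2m\gamma\le2m+1$. Its intensities grow at the rate
$$
\frac{2\gamma}{2m+1}.
$$
Every family of disjoint intervals of this type with $2m\gamma<2m+1$ is the family of clusters of some solution. In particular, all families occur in the exact PT-phase. For $\gamma>1$, the sites outside the clusters are bounded. For every $\gamma>0$, the fraction of initial data in the ball $P\le R$ for which some site grows at the maximal rate $2\gamma$ tends to $1$ as $R\to\infty$.

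\item[R4] For $N\ge2$ and $0<\gamma<1$, the chain (\ref{chain}) has a solution with
$$
|u_{2N-1}(t)|^2\sim|u_{2N}(t)|^2\sim2\sqrt{\gamma t}
$$
that tends to zero at all other sites. If a term $\omega u_{2N-1}$ with $\omega>0$ is added to the right side of the equation for $u_{2N-1}$, the same holds for all $N\ge1$ with $\gamma\omega t$ in place of $2\sqrt{\gamma t}$. Hence the bound $\Oh(t)$ in R1 is optimal.
\end{itemize}

The main difficulty in R1 is that neighboring sites may pass through resonance many times, and we have no control of the motion inside a resonance. We avoid the need for it by using a penalized maximum of averages of $\log|u_n|^2$. This quantity is almost convex in time, and its slopes lie close to a finite set.

Some ingredients have precedents. Integration by parts against a fast phase is used in \cite{KPT}. Strict versions of (\ref{cut}) for intervals of zero mean gain appear in \cite{PZK} as existence conditions for stationary states. Clusters that move with their mean velocity are familiar from sticky particles \cite{BG} and from the clustering model of \cite{AD}. The proof of R2 follows Wa\.zewski's retract method \cite{Waz}, and that of R4 uses a theorem of Le Gal and Sanz S\'anchez \cite{LS}.

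Section 2 treats general networks and contains the proofs of R1 and R2. Section 3 proves R3 and R4 for the PT-symmetric chain. Section 4 spells out the results for dimers and quadrimers, and Section 5 discusses what remains open.

\section{Nonlinear dynamics of a finite network}

{\bf Proof of R1:} We use induction on $K$. To close the induction, we prove R1 for all solutions on $[0,\infty)$ of the forced system
\begin{equation}\label{forced}
i\dot v_n=\sum_{m\in V}A_{nm}v_m+i\gamma_nv_n+|v_n|^2v_n+f_n(t),\qquad |f_n(t)|\le f_0e^{-\eta t},
\end{equation}
where the $f_n$ are continuous, $0\le f_0\le1$ and $\eta>0$. Any exponentially decaying forcing has this form after a shift of time, and such a shift does not affect R1. Set
$$
p_n:=|v_n|^2,\qquad y_n:=\log p_n\in[-\infty,\infty),\qquad P:=\sum_np_n,\qquad z_{nm}:=A_{nm}\bar v_nv_m=\bar z_{mn}.
$$
Then
\begin{equation}\label{balance}
\dot p_n=2\gamma_np_n+2\sum_{m\ne n}\im z_{nm}+2\im(\bar v_nf_n),
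\end{equation}
so that $\dot p_n=\Oh(1+P)$. When $P\ge1$, we also have
\begin{equation}\label{fast}
\dot v_n=-ip_nv_n+\Oh(P^{1/2}),\qquad
\frac{d}{dt}\re z_{nm}=(p_m-p_n)\im z_{nm}+\Oh(P).
\end{equation}
Below, $\delta\in(0,1]$ is a small parameter. The constants $C$ and those in $\Oh(\cdot)$ may depend on $\delta$, $\eta$ and the network.

\medskip
{\it Step 1: Leading sets.} For nonempty $S\subset V$, define
$$
\Phi_S:=\frac1{|S|}\sum_{n\in S}y_n+\delta|S|,\qquad F:=\max_S\Phi_S,\qquad Y:=\max_ny_n .
$$
We have $Y+\delta\le F\le Y+K\delta$, and therefore
\begin{equation}\label{FP}
P/K\le e^F\le e^KP .
\end{equation}
At a time when $P>0$, call $S$ {\it leading} if $\Phi_S\ge F-\delta/(2K)$. We claim that a leading set satisfies
\begin{equation}\label{gap}
y_n\ge Y-3K\delta,\qquad y_n\ge y_m+\delta\qquad(n\in S,\ m\notin S).
\end{equation}
Let $k=|S|$, and let $\mu$ be the mean of $y_n$ over $S$. Comparing $\Phi_S$ with $\Phi_{S\cup\{m\}}$ and with $\Phi_{S\setminus\{n\}}$ gives
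$$
y_m\le\mu-(k+1)\delta\Big(1-\frac1{2K}\Big),\qquad
y_n\ge\mu-(k-1)\delta\Big(1+\frac1{2K}\Big).
$$
The second inequality is trivial for $k=1$. Subtracting, we get $y_n-y_m\ge2\delta-k\delta/K\ge\delta$. Also $\mu=\Phi_S-k\delta\ge Y-K\delta$, whence $y_n\ge Y-3K\delta$.

\medskip
{\it Step 2: Motion of a leading set.} By (\ref{gap}), the intensities in a leading set are comparable to $P$. Since $\dot p_n=\Oh(1+P)$, there is a step $\tau=\tau(\delta)>0$, with $1/\tau$ an integer, that has the following property. If $S$ is leading at time $t$ and $P(t)\ge2$, then on the interval $I=[t-\tau,t+\tau]\cap[0,\infty)$ we have $P(t)/2\le P\le2P(t)$ and
\begin{equation}\label{gap2}
y_n\ge Y-4K\delta,\qquad y_n\ge y_m+\delta/2\qquad(n\in S,\ m\notin S).
\end{equation}
Put $\epsilon(t):=e^{-F(t)}+f_0e^{-\eta t}$. We claim that for all $B\subset S$ and $[a,b]\subset I$,
\begin{equation}\label{motion}
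\Big|\sum_{n\in B}\big[y_n(b)-y_n(a)-2\gamma_n(b-a)\big]\Big|
\le2e^{2K\delta}\kappa(B,S)(b-a)+C\epsilon(t).
\end{equation}

To see this, divide (\ref{balance}) by $p_n$ and sum over $n\in B$. The forcing contributes $\Oh(f_0e^{-\eta t})$. An edge from $n\in B$ to $m\in S\setminus B$ contributes at most $2|A_{nm}|(p_m/p_n)^{1/2}\le2e^{2K\delta}|A_{nm}|$ in absolute value. Every other edge that meets $B$ contributes $G\,(p_m-p_n)\im z_{nm}$, where
$$
G=\frac{2}{p_np_m}\quad(n,m\in B),\qquad\qquad
G=\frac{2}{p_n(p_m-p_n)}\quad(n\in B,\ m\notin S).
$$
By (\ref{gap2}), each factor in these denominators is comparable to $P$ in absolute value. Hence $G$ and $\dot G$ are $\Oh(P^{-2})$, and (\ref{fast}) yields
$$
G\,(p_m-p_n)\im z_{nm}=\frac{d}{dt}\big(G\re z_{nm}\big)+\Oh(P^{-1}),\qquad G\re z_{nm}=\Oh(P^{-1}).
$$
Integration proves (\ref{motion}). For $B=S$ we obtain
\begin{equation}\label{linear}
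\Phi_S(b)-\Phi_S(a)=2\mg{S}(b-a)+\Oh(\epsilon(t)).
\end{equation}

\medskip
{\it Step 3: Monotonicity of the slopes.} Let $t_j=j\tau$, $F_j=F(t_j)$ and $\epsilon_j=\epsilon(t_j)$. Choose a set $S_j$ that attains the maximum $F_j$, and put $\ell_j:=2\mg{S_j}$. These slopes belong to the finite set $\mathcal L$ that consists of $0$ and all numbers $2\mg{S}$. Let $d>0$ be a lower bound for the distances between distinct points of $\mathcal L$.

Suppose that $P(t_j)\ge4$. We have $F_{j+1}\ge\Phi_{S_j}(t_{j+1})$ and $F_j\ge\Phi_{S_{j+1}}(t_j)$. Applying (\ref{linear}) to $S_j$ and to $S_{j+1}$, we obtain the key inequality
\begin{equation}\label{convex}
\tau\ell_j-C_1\epsilon_j\le F_{j+1}-F_j\le\tau\ell_{j+1}+C_1\epsilon_j .
\end{equation}
Call the index $j$ {\it high} if $\epsilon_j\le\epsilon_*$. We take $\epsilon_*>0$ so small that $2C_1\epsilon_*<\tau d$ and that $P(t_j)\ge4$ for all high $j$. Then (\ref{convex}) implies
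\begin{equation}\label{mono}
\ell_{j+1}\ge\ell_j\qquad\mbox{for every high }j.
\end{equation}
We need two further consequences.

\smallskip
(a) {\it If $\ell_j=\ell_{j+1}=\dots=\ell_{j'}$ and $\epsilon_j+\dots+\epsilon_{j'}$ is small enough, independently of $j$ and $j'$, then $S_j$ is leading at all the times $t_j,\dots,t_{j'}$.}

Indeed, as long as $S_j$ is leading at $t_i$, both $F$ and $\Phi_{S_j}$ change by $\tau\ell_j+\Oh(\epsilon_i)$ from $t_i$ to $t_{i+1}$, by (\ref{convex}) and (\ref{linear}). Their difference vanishes at $t_j$, so by induction it stays below $C\sum_i\epsilon_i<\delta/(2K)$.

\smallskip
(b) {\it Let $\delta$, and then $\epsilon_*$, be small enough. If $j$ is high and $\ell_j=\dots=\ell_{j+1/\tau}=\ell$, then each connected component $\Omega$ of $S_j$ is admissible and $2\mg{\Omega}=\ell$.}

On $[t_j,t_j+1]$ we have $\epsilon\le C\epsilon_j$ by Gronwall's inequality, so (a) applies. At both ends of this interval, $F-4K\delta\le y_n\le F$ for $n\in S_j$. Thus each of these $y_n$ changes by $\ell$, up to an error of at most $4K\delta+C\epsilon_j$. Take $B\subset\Omega$, note that $\kappa(B,S_j)=\kappa(B,\Omega)$, and sum (\ref{motion}) over the $1/\tau$ steps:
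$$
\Big|\ell|B|-2\sum_{n\in B}\gamma_n\Big|\le2e^{2K\delta}\kappa(B,\Omega)+4K^2\delta+C\epsilon_j .
$$
There are only finitely many triples $(\ell,B,\Omega)$. Therefore, if $\delta$ and then $\epsilon_*$ are small, the left side is at most $2\kappa(B,\Omega)$. The choice $B=\Omega$ gives $\ell=2\mg{\Omega}$, and the other choices give (\ref{cut}).

\medskip
{\it Step 4: The two alternatives.} Suppose first that $\ell_j\le0$ for all high $j$, and put $x_j=e^{F_j}$. If $j$ and $j+1$ are both high, (\ref{convex}) gives $x_{j+1}\le x_j(1+C\epsilon_j)$. If one of them is not high and $j$ is large, then $x_{j+1}\le C$. In either case, for large $j$,
$$
x_{j+1}\le x_j\big(1+Ce^{-\eta t_j}\big)+C .
$$
The product of the factors $1+Ce^{-\eta t_j}$ converges. Hence $x_j=\Oh(j)$ and $P=\Oh(t)$.

Assume in addition that no admissible set has zero mean gain. Along a maximal run of consecutive high indices, the slopes are nonpositive and nondecreasing. By (b), at most $1/\tau$ of them vanish. By (\ref{convex}), $F_{j+1}<F_j$ whenever $\ell_{j+1}<0$. So $F$ rises by at most $C_1\epsilon_*/\tau$ during the run. The values of $F$ at the starts of the runs and at the indices that are not high are bounded above. Hence $P$ is bounded. This proves R1, with $r=0$, in the first alternative.

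Suppose now that $\ell_j>0$ for some high $j$. Then $F_{j+1}\ge F_j+\tau d/2$ and $\ell_{j+1}\ge\ell_j$, so $j+1$ is again high with a positive slope. By induction, $F_j$ grows at least linearly, $\epsilon_j$ decays geometrically, and $\ell_j$ is eventually equal to a constant $\lambda>0$. By (\ref{convex}), $F_j-\lambda t_j$ converges. Thus $P$ is comparable to $e^{\lambda t}$. In particular, neither the alternative nor the value of $\lambda$ depends on $\delta$.

Take $J$ large and $S=S_J$. By (b), every component of $S$ is admissible and has mean gain $\lambda/2$. By (a), $S$ is leading at all $t_j$ with $j\ge J$. So (\ref{gap2}) holds for all $t\ge t_J$, and by (\ref{linear}) the function $\Phi_S(t)-\lambda t$ has a finite limit $L_\delta$. It follows that
$$
\limsup_{t\to\infty}|y_n(t)-\lambda t-L_\delta|\le5K\delta\qquad(n\in S).
$$
Since $V$ is finite, the same set $S$ arises for a sequence of values $\delta\to0$. Hence the functions $y_n-\lambda t$, $n\in S$, have a common finite limit. Using (\ref{gap2}) for one value of $\delta$ in this sequence, we conclude that for some $c>0$,
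\begin{equation}\label{top}
\lim_{t\to\infty}e^{-\lambda t}p_n=c\quad(n\in S),\qquad
\limsup_{t\to\infty}e^{-\lambda t}p_m<c\quad(m\notin S).
\end{equation}
If $S=V$, which is always so for $K=1$, the proof is finished.

\medskip
{\it Step 5: Removal of the largest sites.} Let $S\ne V$. For $m\notin S$ and large $t$, define
\begin{equation}\label{sigma}
w_m:=v_m-\sigma_m,\qquad
\sigma_m:=\sum_{n\in S}\frac{p_nA_{mn}v_n-v_m^2\,\overline{A_{mn}v_n}}{(p_n-p_m)^2}.
\end{equation}
By (\ref{top}), each $p_n-p_m$ is comparable to $P$. As a function of $v$, $\sigma_m$ is homogeneous of degree $-1$. Thus $\sigma_m=\Oh(P^{-1/2})$, and its gradient is $\Oh(P^{-1})$. By (\ref{fast}), $\dot\sigma_m$ can be computed from the uncoupled equations $\dot v_l=-ip_lv_l$ with an error $\Oh(P^{-1/2})$:
$$
i\dot\sigma_m=\sum_{n\in S}\frac{p_n^2A_{mn}v_n-(2p_m-p_n)v_m^2\,\overline{A_{mn}v_n}}{(p_n-p_m)^2}+\Oh(P^{-1/2}).
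$$
On the other hand,
$$
2p_m\sigma_m+v_m^2\bar\sigma_m=\sum_{n\in S}\frac{(2p_mp_n-p_m^2)A_{mn}v_n-(2p_m-p_n)v_m^2\,\overline{A_{mn}v_n}}{(p_n-p_m)^2}.
$$
Subtracting these two formulas and expanding the cubic term, we find
\begin{align*}
i\dot\sigma_m&=\sum_{n\in S}A_{mn}v_n+2p_m\sigma_m+v_m^2\bar\sigma_m+\Oh(P^{-1/2}),\\
|w_m|^2w_m&=|v_m|^2v_m-2p_m\sigma_m-v_m^2\bar\sigma_m+\Oh(P^{-1/2}).
\end{align*}
Consequently,
$$
i\dot w_m=\sum_{l\notin S}A_{ml}w_l+i\gamma_mw_m+|w_m|^2w_m+f_m+\Oh(e^{-\lambda t/2}).
$$
After a shift of time, this is a system of the form (\ref{forced}) on $V\setminus S$. Whether a subset of $V\setminus S$ is admissible does not depend on the sites of $S$. So the induction hypothesis gives the conclusions of R1 for $w$. They pass to $v$, because $v_m-w_m\to0$. Adding the components of $S$ to the list of clusters completes the proof.

\vspace{0.25cm}

{\bf Proof of R2:} We may assume $r\ge1$. We introduce variables in which the desired motion is a saddle, and then find a solution that stays near it. Write $p_n=|u_n|^2$ and $z_{nm}=A_{nm}\bar u_nu_m$.

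Consider one of the sets, $\Omega$, and put $\lambda=2\mg{\Omega}$. Orient its edges. For an edge $e=(n,m)$, let $a_e=|A_{nm}|$ and $\varphi_e=\arg z_{nm}$. Let $D$ be the incidence matrix, $(Dp)_e=p_m-p_n$. Since $\Omega$ is a tree, $DD^T$ is positive definite, and the system $(D^TJ)_n=\gamma_n-\mg{\Omega}$ has a unique solution. Its component $J_e$ is the sum of $\gamma_n-\mg{\Omega}$ over the part of the tree that contains the head of $e$ once $e$ is deleted. By assumption $|J_e|<a_e$, so there are angles $\varphi_e^*\in(-\pi/2,\pi/2)$ with $a_e\sin\varphi_e^*=J_e$. Define
$$
s:=\frac1{|\Omega|}\sum_{n\in\Omega}p_n,\qquad \xi:=\varphi-\varphi^*,\qquad x:=\frac{Dp}{\sqrt s},\qquad X:=(\xi,x).
$$
The variables $s$ and $X$, together with the phase of one site, determine $u$ on $\Omega$. If $\Omega$ is a single site, $X$ is absent.

Suppose that $s$ is large, and that $X$ and the outside neighbors of $\Omega$ are bounded. Then $p_n=s+\Oh(\sqrt s)$ and $\frac{d}{dt}\arg u_n=-p_n+\Oh(1)$ on $\Omega$. The balance equation (\ref{balance}) becomes
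$$
\dot p_n=\lambda s-2s\big[D^T(a\sin\varphi-a\sin\varphi^*)\big]_n+\Oh(\sqrt s),
$$
where $a\sin\varphi$ has components $a_e\sin\varphi_e$. Therefore,
\begin{equation}\label{saddle}
\dot s=\lambda s+\Oh(\sqrt s),\qquad
\dot X=\sqrt s\,\big[MX+\Oh(|X|^2)\big]+\Oh(1),\qquad
M=\begin{pmatrix}0&-I\\-2DD^TE&0\end{pmatrix},
\end{equation}
with $E={\rm diag}(a_e\cos\varphi_e^*)$. The product $DD^TE$ of two positive definite matrices has positive eigenvalues. So the eigenvalues of $M$ are real and nonzero. We write $\lambda_j,s_j,X_j,M_j$ for these objects on $\Omega_j$.

Let $W$ be the set of all remaining sites. Since the $\Omega_j$ are pairwise non-adjacent, their outside neighbors lie in $W$. For $m\in W$, put
$$
w_m:=u_m-\sum_{n\notin W}\frac{A_{mn}}{\bar u_n}.
$$
Under the same boundedness assumptions, $i\frac{d}{dt}(1/\bar u_n)=u_n+\Oh(s_j^{-1/2})$ for $n\in\Omega_j$. Hence
$$
\dot w=Hw+\Oh\Big(|w|^3+\sum_js_j^{-1/2}\Big),
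$$
where $H$ is the restriction of $-iA+{\rm diag}(\gamma_n)$ to $W$. Choose $0<\beta<\min_j\lambda_j/4$ so that $M_0:=H+\beta I$ has no eigenvalue on the imaginary axis. Then $X_0:=e^{\beta t}w$ satisfies
\begin{equation}\label{rest}
\dot X_0=M_0X_0+\Oh\Big(|X_0|^3+e^{\beta t}\sum_js_j^{-1/2}\Big),\qquad t\ge0 .
\end{equation}

For $0\le j\le r$, split $X_j=X_j^++X_j^-$ along the unstable and stable subspaces of $M_j$. Choose inner products on these subspaces such that $\pm\langle M_jX_j^\pm,X_j^\pm\rangle\ge\alpha|X_j^\pm|^2$ with $\alpha>0$. Consider the box in which $|X_j^\pm|\le\delta$ for all $j$, and solutions that start in it with $s_1(0)=\dots=s_r(0)=R$. For large $R$, we have $s_j\ge Re^{\lambda_jt/2}$ as long as the solution stays in the box. The last term in (\ref{rest}) is then $\Oh(R^{-1/2})$. Fix $\delta$ small and then $R$ large. By (\ref{saddle}) and (\ref{rest}), the derivative of $|X_j^+|^2$ is positive on the face $|X_j^+|=\delta$, and the derivative of $|X_j^-|^2$ is negative on the face $|X_j^-|=\delta$.

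Now fix one initial phase in each $\Omega_j$, take all $X_j^-(0)=0$, and let $X^+(0)=(X_j^+(0))_j$ range over the product $\mathcal B$ of the closed balls of radius $\delta$. These solutions can leave the box only by crossing a face $|X_j^+|=\delta$ transversally. If all of them left, the exit time would depend continuously on $X^+(0)$ and would vanish on $\partial\mathcal B$. The value of $X^+$ at the exit time would then retract $\mathcal B$ onto its boundary, which is impossible.

So some solution stays in the box for all $t\ge0$. For this solution $s_j^{-1/2}$ is integrable, and (\ref{saddle}) shows that $\log s_j-\lambda_jt$ converges. Finally, $p_n/s_j\to1$ on $\Omega_j$ and $u_m\to0$ on $W$.

\section{Nonlinear dynamics of a finite PT-symmetric chain}

We return to the chain (\ref{chain}), for which $K=2N$ and $\gamma_n=(-1)^n\gamma$.

\vspace{0.25cm}

{\bf Proof of R3:} The connected sets are intervals. An interval has positive mean gain exactly when both of its ends are even. It then has $2m+1\le2N-1$ sites and mean gain $\gamma/(2m+1)$. If $B$ consists of its first $k$ sites, $1\le k\le2m$, then $\kappa(B,\Omega)=1$, and the left side of (\ref{cut}) equals
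$$
\frac{k\gamma}{2m+1}\quad(k\mbox{ even}),\qquad\qquad
\frac{(2m+1-k)\gamma}{2m+1}\quad(k\mbox{ odd}).
$$
The largest of these numbers is $2m\gamma/(2m+1)$. Moreover, two disjoint intervals with even ends are never adjacent. So the statements about clusters follow from R1 and R2.

An interval with zero mean gain has even length. Taking $B$ to be one of its ends, we see that it can be admissible only if $\gamma\le1$. For $\gamma>1$, R1 therefore shows that the sites outside the clusters are bounded.

It remains to consider large data. We use the notation of the proof of R1 with $f_0=0$. The flow preserves volume, since $\sum_n\gamma_n=0$, and the volume of the ball $P\le R$ is proportional to $R^K$. Fix $\alpha\in(0,1)$, an integer $T\geq 1$ and a small $\delta$, and put $J=T/\tau$. The data with $P(0)<\alpha R$ form a fraction $\alpha^K$ of the ball. For the other data, $P(t)\ge\alpha Re^{-2\gamma T}$ on $[0,T]$, so all indices $j\le J$ are high when $R$ is large. There are three cases.

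If $S_J$ is a single gain site, then $\ell_J=2\gamma$ is the largest possible slope. Step 4 gives a cluster with rate $2\gamma$.

If $S_J$ is a single lossy site, then $\ell_J=-2\gamma$ is the smallest possible slope. By (\ref{mono}), $\ell_j=-2\gamma$ for all $j\le J$. For large $R$, (\ref{convex}) and (\ref{FP}) give $P(T)\le Ke^{K+1-2\gamma T}R$. By preservation of volume, such data form a fraction at most $(Ke^{K+1-2\gamma T})^K$ of the ball.

If $|S_J|\ge2$, then by (\ref{gap}) the point $u(T)$ lies in the cone where $|y_n-y_m|\le3K\delta$ for some $n\ne m$. This cone fills a fraction $q(\delta)$ of every ball centered at the origin, and $q(\delta)\to0$ as $\delta\to0$. Since $P(T)\le e^{2\gamma T}R$, such data form a fraction at most $e^{2\gamma TK}q(\delta)$.

For large $R$, the fraction of data without a cluster of rate $2\gamma$ is thus at most
$$
\alpha^K+(Ke^{K+1-2\gamma T})^K+e^{2\gamma TK}q(\delta).
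$$
This is as small as we wish if we choose $\alpha$ small, $T$ large, and then $\delta$ small.

\vspace{0.25cm}

{\bf Proof of R4:} We use the following result of Le Gal and Sanz S\'anchez \cite[Theorems 1 and 2]{LS}.

\begin{quote}
{\it Suppose that a $C^\infty$ vector field near a point of $\mathbb R^k$ has a formal invariant curve at this point, along which the Taylor series of the field is not identically zero. Then each half-branch of the curve has a trajectory of the field asymptotic to it.}
\end{quote}

Our curve will be given by power series in a coordinate $h$. The conclusion then provides a trajectory that is a graph over an interval $0<h<h_0$ and has these series as its asymptotic expansion at $h=0$.

Let $0<\gamma<1$, and include the detuning $\omega\ge0$ at site $2N-1$. Remove the common phase by setting
$$
h:=|u_{2N-1}|^{-2},\qquad U_n:=\frac{u_n}{u_{2N-1}},\qquad \rho e^{i\varphi}:=U_{2N},\qquad U:=U_{2N-2}.
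$$
Thus $U_0=0$ and $U_{2N-1}=1$, and $U=0$ if $N=1$. The equations become
\begin{align}
\dot h&=2hQ,\qquad Q:=\gamma-\rho\sin\varphi-\im U,\label{eh}\\
(1-|U_n|^2)U_n&=h\Big[U_{n+1}+U_{n-1}+\big(i\gamma+i\gamma(-1)^n-\rho e^{i\varphi}-U-\omega\big)U_n-i\dot U_n\Big],\label{eU}\\
\rho^2-1&=h\big[\omega+(\rho-\rho^{-1})\cos\varphi+\re U-\dot\varphi\big],\label{er}\\
(\rho+\rho^{-1})\sin\varphi&=2\gamma-\im U-\dot\rho/\rho,\label{ep}
\end{align}
where $1\le n\le2N-2$ in (\ref{eU}). After multiplication by $h$, the vector field of this system is real analytic near the point $h=0$, $U_n=0$, $\rho=1$, $\varphi=\varphi_0:=\arcsin\gamma$.

We seek $U_n$, $\rho$ and $\varphi$ as formal series in $h$ with constant terms $0$, $1$ and $\varphi_0$, the dot being replaced by $2hQ\,d/dh$. The series $Q$ has no constant term. Hence the coefficient of $h^k$ in any dotted quantity involves only coefficients of order less than $k$. Suppose that these are known. Then (\ref{eU}) determines the coefficient of $h^k$ in each $U_n$, and (\ref{er}) determines it in $\rho$. After that, (\ref{ep}) determines it in $\varphi$, because $\cos\varphi_0\ne0$. This gives a formal invariant curve.

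Let us compute the first term of $Q$. All dotted quantities are $\Oh(h^2)$. If $N\ge2$, then (\ref{eU}) gives $U_n=\Oh(h^2)$ for $n<2N-2$, and
$$
U=h+(i\gamma-\cos\varphi_0-\omega)h^2+\Oh(h^3).
$$
By (\ref{ep}), we can write
$$
2Q=-(\rho-\rho^{-1})\sin\varphi-\im U+\dot\rho/\rho .
$$
If $\omega>0$, then (\ref{er}) gives $\rho^2-1=\omega h+\Oh(h^2)$, so $2Q=-\gamma\omega h+\Oh(h^2)$. If $\omega=0$ and $N\ge2$, then (\ref{er}) gives $\rho^2-1=h^2+\Oh(h^3)$ and $\dot\rho=\Oh(h^3)$, so $2Q=-2\gamma h^2+\Oh(h^3)$.

In both cases $Q\ne0$, and the quoted result provides a trajectory asymptotic to the half-branch $h>0$. Along it, in the original time,
$$
\frac{d}{dt}h^{-1}=\gamma\omega+\Oh(h)\quad(\omega>0),\qquad\qquad
\frac{d}{dt}h^{-2}=4\gamma+\Oh(h)\quad(\omega=0).
$$
Thus $h\to0$ as $t\to+\infty$, with $h^{-1}\sim\gamma\omega t$ and $h^{-1}\sim2\sqrt{\gamma t}$ respectively. The phase of $u_{2N-1}$ is recovered by a quadrature. Finally, $|u_{2N}|^2=\rho^2/h\sim1/h$, and $|u_n|^2=|U_n|^2/h=\Oh(h)$ for $n\le2N-2$.

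\section{Illustrations for dimers and quadrimers}

The locking mechanism is visible in an elementary example. Take a dimer with unit coupling and unequal coefficients, $\gamma_1+\gamma_2>0$. If $|\gamma_2-\gamma_1|\le2$, which is condition (\ref{cut}), direct substitution gives the solutions
$$
u_2=e^{i\varphi}u_1,\qquad\sin\varphi=\frac{\gamma_2-\gamma_1}{2},\qquad
|u_1|^2=ce^{(\gamma_1+\gamma_2)t},\qquad\frac{d}{dt}\arg u_1=-|u_1|^2-\cos\varphi .
$$
The current between the two sites equalizes their growth. In the PT-symmetric dimer the mean gain is zero, and such locked states are stationary. The only possible cluster is then the gain site, in agreement with \cite{BJF,KPT,PS}.

For the quadrimer $N=2$, the possible nonempty families of clusters are listed below.
\begin{center}
\begin{tabular}{c|c|l}
clusters & rate & existence\\ \hline
$\{2\}$ & $2\gamma$ & all $\gamma>0$\\
$\{4\}$ & $2\gamma$ & all $\gamma>0$\\
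$\{2\}$ and $\{4\}$ & $2\gamma$ & all $\gamma>0$\\
$\{2,3,4\}$ & $2\gamma/3$ & yes for $\gamma<3/2$, no for $\gamma>3/2$
\end{tabular}
\end{center}
The first three rows correspond to the scenarios seen in the simulations of \cite{KPT}, where one or both gain sites grow. In the last row the lossy site $3$ grows exponentially, so by (\ref{balance}) the currents cannot all be bounded. The argument in \cite[Section 3]{KPT} excludes this case by asserting that two neighbors can grow together only if the whole chain does. In fact, locking can stop at the gain sites that end a block of odd length. By R4, the quadrimer with $\gamma<1$ also has unbounded solutions with no cluster at all.

\section{Discussion}

We have shown that the growth of a finite Kerr network with linear gain and loss is governed by finitely many numbers, the mean gains of its admissible sets. Every solution separates into exponentially growing clusters and a remainder whose intensity grows at most linearly. No solution has growth between these two scales or an oscillating exponential rate. For the alternating PT-symmetric chain we have determined exactly which families of clusters occur, for every $N$ and every $\gamma$ other than the thresholds $1+1/(2m)$, $1\le m\le N-1$.

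Several questions remain. We have not decided whether a cluster of $2m+1$ sites exists at its threshold, or whether algebraic growth occurs in (\ref{chain}) at $\gamma=1$. All these values lie outside the exact PT-phase. We do not know whether $\sqrt t$ is the fastest subexponential growth in (\ref{chain}), or whether the data that produce clusters with $m\ge1$ have measure zero. For general networks, R2 does not cover adjacent clusters or clusters with cycles.

Finally, the boundedness of solutions with small data is deduced in \cite{KPT}, for $N\ge2$, from the bound on the currents. Since that bound is false for general solutions, the statement needs a different proof. We have neither used it nor settled it here.

\end{document}
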